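\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Triangular numbers and squares]{An elementary comparison of sums of
triangular numbers with sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(a,b;m)$ count the integer solutions of
$x_1^2+\cdots+x_a^2+3y_1^2+\cdots+3y_b^2=m$, and let $N^*(a,b;m)$ count the
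solutions in odd integers. Then $N^*(a,b;8n+a+3b)$ counts the representations
of $n$ by triangular numbers with coefficients $1$ and $3$. For $a>1$ and even
$a+b\geq4$, Akbary and Aygin found the asymptotic ratio of $N^*$ to $N$ by
computing Eisenstein components of modular forms. We give a short elementary
proof of their theorem, which also covers odd $a+b$. It uses neither modular
forms nor the circle method. Four of the variables are counted by a classical
divisor sum of Jacobi or Liouville, and the others are handled by a translation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix non-negative integers $a$ and $b$, put $d=a+b$ and $s=a+3b$, and let
\[
Q=Q_{a,b}=x_1^2+\cdots+x_a^2+3y_1^2+\cdots+3y_b^2 .
\]
We write $N(m)=N(a,b;m)$ for the number of solutions of $Q=m$ in $\zz^d$.
Among these, let $N^*(m)$ count the ones with every coordinate odd, and let
\[
\widetilde N(m)=N(m)-N(m/4)
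\]
count the ones with some coordinate odd. Because
$(2x-1)^2=8\cdot\frac{x(x-1)}2+1$, the number $N^*(8n+s)$ also counts the
representations of $n$ by $a$ triangular numbers with coefficient $1$ and $b$
triangular numbers with coefficient $3$.

For small $s$ these functions are exactly proportional. Bateman and Knopp
\cite{BK}, for $b=0$, and Adiga, Cooper and Han \cite{ACH}, in general, showed
that
\[
N^*(8n+s)=\frac{2}{2+\binom a4+ab}\,N(8n+s)\qquad(1\leq s\leq7).
\]
Baruah, Cooper and Hirschhorn \cite{BCH} obtained the same formula for $s=8$,
with $\widetilde N$ in place of $N$. For $b=0$ and larger $a$, Bateman,
Datskovsky and Knopp \cite{BDK} used the circle method to find the limit of
$N^*/N$ when $8\nmid a$. Akbary and Aygin \cite[Theorem 1.2]{AA} then proved the
following theorem for even $d$. Our purpose is to prove it by elementary means.

\begin{theorem}\label{main}
Suppose that $a>1$ and $d\geq4$, and put $\mu=(-1)^b2^{(d-2)/2}$, so that
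$\mu^2=2^{a+b-2}$.
\begin{itemize}
\item[(i)] If $8\nmid s$, then
\[
\lim_{n\to\infty}\frac{N^*(8n+s)}{N(8n+s)}=\frac{2}{\mu^2+\mu\cos(\pi s/4)+1}.
\]
\item[(ii)] If $8\mid s$, then for each $\nu\geq3$,
\[
\lim_{\substack{n\to\infty\\ 2^\nu\Vert 8n+s}}\frac{N^*(8n+s)}{N(8n+s)}
=\frac{2\delta(a,b,\nu)}{\mu^2+\mu},
\quad\text{where}\quad
\delta(a,b,\nu)=\frac{\mu^{\nu-1}+\mu^\nu}{-2+\sum_{j=0}^{\nu}\mu^j}.
\]
\item[(iii)] If $4\mid s$, then
\[
\lim_{n\to\infty}\frac{N^*(8n+s)}{\widetilde N(8n+s)}
=\frac{2}{\mu^2+\mu\cos(\pi s/4)}.
\]
\end{itemize}
Each ratio differs from its limit by $O(n^{-1/4+\eps})$, uniformly in $\nu$ in
part {\rm(ii)}.
\end{theorem}

Here and below $\eps>0$ is arbitrary, and implied constants may depend on $a$,
$b$ and $\eps$.

The three parts come from one statement. Let $\bullet$ be one of the
\emph{types} $\all$, $\odd$, $\even$. Every vector has type $\all$, and a vector
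has type $\odd$ or $\even$ if all its coordinates have that parity. Let
$N_Q^\bullet(m)$ count the integer solutions of $Q=m$ of type $\bullet$. These
three numbers are $N(m)$, $N^*(m)$ and $N(m/4)$. Give the $2$-adic integers
$\zz_2$ their Haar probability measure. The \emph{density} $\rho_Q^\bullet$ is
the continuous function on $\zz_2$ such that
\[
\operatorname{meas}\{x\in\zz_2^d\text{ of type }\bullet:\ Q(x)\in A\}
=\int_A\rho_Q^\bullet(t)\,dt
\]
for all Borel sets $A\subseteq\zz_2$. There is at most one such function, and
Lemma \ref{density} exhibits it.

\begin{theorem}\label{general}
Suppose that $d\geq5$. There is a function $T(m)$, the same for all three types,
such that
\[
N_Q^\bullet(m)=\rho_Q^\bullet(m)\,T(m)+O(m^{d/2-5/4+\eps})\qquad(m\geq1).
\]
If $a>1$, then $T(m)\gg m^{d/2-1}$ for large $m$.
\end{theorem}

In \cite{AA} the limits are deduced from exact relations between Eisenstein
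coefficients. Those relations rest on explicit decompositions of two eta
quotients, in four cases according to the character, and the cuspidal parts are
then estimated by Deligne's bound. With our proof the implication can be
reversed, and we recover the exact relations \cite[Theorem 1.5]{AA} as well.
For $X=N,N^*,\widetilde N$ and even $d\geq 4$, let $e_X(m)$ be the $m$-th
coefficient of the Eisenstein component of the modular form
$f_X=\sum_{m\equiv s\ (\mathrm{mod}\ 8)}X(m)q^m$.

\begin{corollary}\label{eis}
Let $a,b\geq0$ with $d\geq4$ even, and let $m=8n+s$ with $n\geq0$. In each case
of Theorem \ref{main}, let $C$ be the constant on the right, with
$2^\nu\Vert m$ in case {\rm(ii)}. Then $e_{N^*}(m)=Ce_N(m)$ in cases {\rm(i)}
and {\rm(ii)}, and $e_{N^*}(m)=Ce_{\widetilde N}(m)$ in case {\rm(iii)}.
\end{corollary}

The idea behind Theorem \ref{general} is as follows. We split $Q$ into a
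quaternary form and a form $P(u)$ in the other variables. The number of
representations of $l$ by the quaternary form is its $2$-adic density times a
weighted sum of $l/k$ over odd divisors $k$ of $l$. We must sum this over $u$,
with $l=m-P(u)$. Translating $u$ by a small multiple of $3k$ barely changes the
term belonging to $k$. Since $3k$ is odd, such translations reach every residue
class modulo a small power of $2$. The $2$-adic factor can therefore be replaced
by its average, which is $\rho_Q^\bullet(m)$. The sum that remains is $T(m)$. It
cancels from every ratio, so we never evaluate it.

Apart from basic facts about $\zz_2$, the proof of Theorem \ref{main} quotes only
the formulas \eqref{jacobi} and \eqref{liouville} of Jacobi and Liouville, and
the bound $\tau(l)=O(l^\eps)$ for the number of divisors.

\begin{remarks}
(i) The functions $\rho_Q^\bullet$ are local densities in the sense of Siegel
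\cite{Siegel}. That the limit is a quotient of local factors at $2$ is the
observation of \cite{BDK} for $b=0$. More recently, Bruda \cite{Bruda} compared
sums of squares with sums of polygonal numbers by Heath-Brown's circle method.
Ma \cite{Ma} studied congruence conditions on sums of squares by theta series,
and the grouping of parity classes in Lemma \ref{density} also appears in the
criterion for cusp forms given there. Both comparisons concern the case $b=0$.

(ii) Summing a four-square formula over further variables is an old device. So
is averaging a divisor sum one divisor at a time, as in Ingham \cite{Ingham}.
For $d\geq5$ the circle method would also yield Theorem \ref{main}, including odd
$d$. What we offer is the short route through Lemma \ref{shift}, which needs no
singular series and no information about local densities at odd primes.
\end{remarks}

Section \ref{secdens} computes the densities, and Section \ref{secquat} treats
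four variables. Theorems \ref{general} and \ref{main} are proved in Sections
\ref{secgen} and \ref{secmain}. Modular forms enter only in Section
\ref{seceis}, where we deduce Corollary \ref{eis}.

\section{Densities at the prime 2}\label{secdens}

From now on $d\geq4$ and $\lambda=1/\mu$, so that $\lambda^2=2^{2-d}\leq1/4$. A
condition in square brackets stands for $1$ if it holds and $0$ otherwise.
Functions on $\zz_2$ are taken to vanish outside $\zz_2$. We call a function $G$
on $\zz_2^r$ \emph{Lipschitz with constant $L$} if $|G|\leq L$ and
$|G(u)-G(u')|\leq L/M$ whenever $M$ is a power of $2$ and $u\equiv u'\pmod M$.

\begin{lemma}\label{density}
The three densities exist and are Lipschitz. They satisfy
\[
\rho_Q^\odd(t)=2\lambda^2\,[t\equiv s\bmod 8],\qquad
\rho_Q^\even(t)=\lambda^2\rho_Q^\all(t/4),\qquad
\rho_Q^\all(t)-\rho_Q^\even(t)=g(t),
\]
where $g$ is the function of $t$ modulo $8$ given by
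\[
g(t)=1+\lambda\cos\frac{\pi(s-2t)}4
+\lambda^2\bigl(2[t\equiv s\bmod 8]-[t\equiv s\bmod 4]-[t\equiv0\bmod 4]\bigr).
\]
\end{lemma}

\begin{proof}
Squaring is a continuous homomorphism from the compact group $1+2\zz_2$ onto
$1+8\zz_2$. Hence the square of a random odd element is uniformly distributed on
$1+8\zz_2$. The square of a random even element is $0$ or $4$ modulo $8$, with
equal probability.

Split $\zz_2^d$ into the classes $v+2\zz_2^d$ with $v\in\{0,1\}^d$, each of
measure $2^{-d}$. On the class $v=(1,\dots,1)$, the values of $Q$ are uniform on
$s+8\zz_2$, where they have density $8\cdot2^{-d}=2\lambda^2$. On a class with
coordinates of both parities, they are uniform on $Q(v)+4\zz_2$, where they have
density $\lambda^2$. The number of $v$ with $Q(v)\equiv t\pmod4$ is
\[
\frac14\sum_{j=0}^3 i^{-jt}(1+i^j)^a(1+i^{-j})^b
=2^{d-2}+2^{d/2-1}\cos\frac{\pi(a-b-2t)}4
=\lambda^{-2}\Bigl(1+\lambda\cos\frac{\pi(s-2t)}4\Bigr),
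\]
since $a-b=s-4b$. Remove $(0,\dots,0)$ and $(1,\dots,1)$ from this count,
multiply by $\lambda^2$, and add $\rho_Q^\odd(t)$. This shows that the values of
$Q$ on $\zz_2^d\setminus2\zz_2^d$ have density $g$.

Multiplication by $2^j$ scales measure by $2^{-jd}$ and values of $Q$ by $4^j$.
Therefore
\[
\rho_Q^\all(t)=\sum_{j\geq0}\lambda^{2j}g(t/4^j),
\]
and $\rho_Q^\even$ is the same sum over $j\geq1$. The $j$-th term is $O(4^{-j})$
and has period $8\cdot4^j$, so both sums are Lipschitz.
\end{proof}

\begin{lemma}\label{values}
If $4\mid s$ and $t$ is odd, then $\rho_Q^\all(t)=1$. If $2^\nu\Vert t$ with
$\nu\geq1$, then
\[
\rho_Q^\all(t)=
\begin{cases}
1+\lambda+\cdots+\lambda^{\nu-1}-\lambda^\nu&\text{if }8\mid s,\\
3/2^\nu&\text{if }(a,b)=(4,0).
\end{cases}
\]
\end{lemma}

\begin{proof}
We use $\rho_Q^\all(t)=g(t)+\lambda^2\rho_Q^\all(t/4)$. If $4\mid s$ and $t$ is
odd, then $g(t)=1$. For $\nu=1$, $\nu=2$ and $\nu\geq3$, the values of $g(t)$ are
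$1-\lambda$, $1+\lambda-2\lambda^2$ and $1+\lambda$ when $8\mid s$. They are
$3/2$, $1/2$ and $0$ when $(a,b)=(4,0)$. Induction on $\nu$ gives the formulas.
\end{proof}

\section{Quaternary identities}\label{secquat}

Write a positive integer as $l=2^\nu3^\beta l'$ with $\gcd(l',6)=1$. The
formulas of Jacobi and of Liouville \cite{Liouville} are
\begin{align}
N(4,0;l)&=8\sigma(3^\beta l')\cdot
\begin{cases}1&\text{if }\nu=0,\\3&\text{if }\nu\geq1,\end{cases}\label{jacobi}\\
N(2,2;l)&=4\sigma(l')\cdot
\begin{cases}1&\text{if }\nu=0,\\2^{\nu+1}-3&\text{if }\nu\geq1,\end{cases}
\label{liouville}
\end{align}
where $\sigma$ is the sum of divisors. Both are proved in \cite{ALLW}; see also
\cite{Hirschhorn} for \eqref{jacobi}. To pass to odd solutions we use a classical
property of $x^2+3y^2$, which is the case $a=b=1$ of the identity of \cite{ACH}.

\begin{lemma}\label{hex}
Let $m\equiv s\pmod8$, and fix indices $i\leq a$ and $j\leq b$. Exactly
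$N^*(m)/2$ solutions of $Q=m$ have $x_i$ and $y_j$ even and all other coordinates
odd.
\end{lemma}

\begin{proof}
Fix odd values of the other coordinates. This leaves $x^2+3y^2=l$ with
$l\equiv4\pmod8$. Its solutions correspond to the elements $(x+y\sqrt{-3})/2$ of
odd norm $l/4$ in $\zz[\omega]$, where $\omega=e^{2\pi i/3}$. Such an element is
congruent to $1$, $\omega$ or $\omega^2$ modulo $2$, and $x,y$ are both even in
the first case and both odd in the others. Multiplication by $\omega$ shows that
the three cases occur equally often.
\end{proof}

For $(a,b)=(3,1)$ or $(1,3)$ and $m\equiv s\pmod 8$, reduction modulo $4$ shows
that a solution is either of type $\odd$ or in one of the three parity classes
covered by Lemma \ref{hex}. Hence
\begin{equation}\label{threeone}
N^*(m)=\tfrac25N(m)\qquad\text{for these }(a,b)\text{ and }m.
\end{equation}

Now let $B$ be one of the other three quaternary forms. For odd $k\geq1$ and
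$l\in\zz$, define
\[
w_k(l)=
\begin{cases}
8\,[k\mid l]&\text{if }B=Q_{4,0},\\
4\,[k\mid l\text{ and }3k\nmid l]&\text{if }B=Q_{2,2},\\
\frac83\,[3k\mid l]&\text{if }B=Q_{0,4},
\end{cases}
\qquad\quad
S(l)=\sum_{k\text{ odd}}w_k(l)\,\frac{\max(l,0)}k .
\]
In each case $0\leq w_k\leq8$, the function $w_k$ has period $3k$, and $w_k(l)=0$
unless $k\mid l$. The form $Q_{0,4}$ is needed only for $a\leq1$, and so plays no
part in Theorem \ref{main}.

\begin{proposition}\label{quat}
For each of these forms $B$, each type $\bullet$, and each $l\geq1$,
\[
N_B^\bullet(l)=\rho_B^\bullet(l)\,S(l).
\]
\end{proposition}

\begin{proof}
The case $Q_{0,4}$ follows from the case $Q_{4,0}$ on replacing $l$ by $l/3$;
both sides vanish if $3\nmid l$. For $Q_{4,0}$ and $Q_{2,2}$ we have
$\lambda=1/2$, and $S(l)$ equals $8\cdot2^\nu\sigma(3^\beta l')$ and
$4\cdot2^\nu\sigma(l')$ respectively. By Lemma \ref{values}, $\rho_B^\all(l)$ is
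$1$ for $\nu=0$, and is $3/2^\nu$ and $2-3/2^\nu$ respectively for $\nu\geq1$. So
for type $\all$ the claim is \eqref{jacobi} and \eqref{liouville}. Type $\even$
follows, because $\rho_B^\even(l)=\frac14\rho_B^\all(l/4)$ and $S(4l)=4S(l)$.
Subtracting the two gives $\widetilde N(l)=g(l)S(l)$.

For type $\odd$, both sides vanish unless $l\equiv s\pmod8$, and then we must
show that $N^*(l)=S(l)/2$. For $Q_{4,0}$, reduction modulo $4$ gives
$\widetilde N(l)=N^*(l)$, and $g(l)=1/2$. For $Q_{2,2}$, it shows that a solution
has as many odd $x_i$ as odd $y_j$. Lemma \ref{hex} then gives
$\widetilde N(l)=N^*(l)+4\cdot\frac12N^*(l)=3N^*(l)$, and $g(l)=3/2$.
\end{proof}

\begin{remark}
In particular $N^*(2,2;8\cdot3^j)=16$ for all $j\geq0$. The pair $(2,2)$ should
therefore be left out of the growth estimate \cite[Lemma 6.3]{AA}. Theorem
\ref{main} is unaffected, since for $d=4$ its ratios are equal to their limits.
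\end{remark}

\section{Proof of Theorem \ref{general}}\label{secgen}

Let $d\geq5$. Take $B=Q_{4,0}$ if $a\geq4$, take $B=Q_{2,2}$ if $a=2$ or $3$, and
take $B=Q_{0,4}$ if $a\leq1$. Then $Q$ is the sum of $B$ and a diagonal form
$P(u)$, with coefficients $1$ or $3$, in the remaining $r=d-4\geq1$ variables.
With the function $S$ attached to $B$, put
\[
T(m)=\sum_{u\in\zz^r}S(m-P(u)).
\]
The main step is that the terms of this sum are equidistributed in $\zz_2^r$.

\begin{lemma}\label{shift}
If $G$ is Lipschitz on $\zz_2^r$ with constant $L$, then
\[
\sum_{u\in\zz^r}G(u)\,S(m-P(u))=T(m)\int_{\zz_2^r}G+O(Lm^{r/2+3/4+\eps}).
\]
\end{lemma}

\begin{proof}
We may take $L=1$. Write $S(m-P(u))=\sum_{k\text{ odd}}F_k(u)$, where
\[
F_k(u)=w_k(m-P(u))\,\frac{f(u)}k,\qquad f(u)=\max(m-P(u),0).
\]
Clearly $F_k(u)=O(m)$. If $F_k(u)\neq0$, then $P(u)<m$ and $k$ divides $m-P(u)$.
By the divisor bound, this happens for $O(m^{r/2+\eps})$ pairs $(k,u)$. On
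$\mathbb R^r$ the function $f$ is continuous, has gradient $O(\sqrt m)$ where
$P<m$, and vanishes elsewhere. So $f(u')-f(u)=O(\sqrt m\,\|u'-u\|)$ in the
Euclidean norm.

Fix $h\in\zz_2^r$, and let $M$ be the power of $2$ with $m^{1/4}\leq M<2m^{1/4}$.
For odd $k$ the number $3k$ is invertible modulo $M$, so we can choose
\[
h_k\in3k\zz^r\quad\text{with}\quad h_k\equiv h\pmod M
\quad\text{and}\quad\|h_k\|=O(kM).
\]
Translating $u$ by $h_k$ does not change $w_k(m-P(u))$. Hence
$F_k(u+h_k)-F_k(u)=O(M\sqrt m)$, uniformly in $k$. Also
$G(u+h_k)-G(u+h)=O(1/M)$. It follows that
\[
G(u+h_k)F_k(u+h_k)-G(u+h)F_k(u)=O(M\sqrt m+m/M)=O(m^{3/4}).
\]
The left side vanishes for all but $O(m^{r/2+\eps})$ pairs $(k,u)$. Sum it over
$u\in\zz^r$, replacing $u+h_k$ by $u$ in the first term, and then sum over odd
$k$. We obtain
\[
\sum_uG(u)\,S(m-P(u))-\sum_uG(u+h)\,S(m-P(u))=O(m^{r/2+3/4+\eps}),
\]
uniformly in $h$. Integrating over $h\in\zz_2^r$ proves the lemma.
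\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $G(u)=[u\text{ has type }\bullet]\,\rho_B^\bullet(m-P(u))$. By Lemma
\ref{density}, $G$ is Lipschitz with a constant independent of $m$. Proposition
\ref{quat} gives
\[
N_Q^\bullet(m)=\sum_{u\text{ of type }\bullet}N_B^\bullet(m-P(u))
=\sum_{u\in\zz^r}G(u)\,S(m-P(u))+O(m^{r/2}),
\]
where the error accounts for the $u$ with $P(u)=m$. The function
\[
t\longmapsto\int_{u\text{ of type }\bullet}\rho_B^\bullet(t-P(u))\,du
\]
is continuous, and by Fubini's theorem it has the defining property of
$\rho_Q^\bullet$. Thus $\int G=\rho_Q^\bullet(m)$. Since $r/2+3/4=d/2-5/4$, the
asymptotic formula follows from Lemma \ref{shift}.

Now let $a>1$, so that $B$ is $Q_{4,0}$ or $Q_{2,2}$. If $l>0$ and $9\nmid l$,
then the term $k=1$ or the term $k=3$ shows that $S(l)\geq l$. The second
difference of $P$ in $u_1$ is $2$ or $6$. So, with the other coordinates fixed,
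$9$ cannot divide $m-P(u)$ for three consecutive values of $u_1$. For large $m$
there are therefore $\gg m^{r/2}$ vectors $u$ with $P(u)\leq m/2$ and
$9\nmid m-P(u)$. Each contributes at least $m/2$ to $T(m)$, and no term of $T(m)$
is negative. Hence $T(m)\gg m^{r/2+1}=m^{d/2-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=8n+s$ and $c=\cos(\pi s/4)$. We first identify the three constants as
quotients of densities; this step does not use $a>1$. By Lemma \ref{density},
\[
\rho_Q^\odd(m)=2\lambda^2,\qquad g(m)=1+\lambda c+\lambda^2\,[4\nmid s].
\]

(i) If $4\nmid s$, then $\rho_Q^\even(m)=0$. If $s\equiv4\pmod8$, then $m/4$ is
odd, and $\rho_Q^\even(m)=\lambda^2$ by Lemma \ref{values}. Either way,
\[
\frac{\rho_Q^\odd(m)}{\rho_Q^\all(m)}=\frac{2\lambda^2}{1+\lambda c+\lambda^2}
=\frac2{\mu^2+\mu c+1}.
\]

(ii) If $8\mid s$ and $2^\nu\Vert m$, then Lemma \ref{values} gives
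\[
\frac{\rho_Q^\odd(m)}{\rho_Q^\all(m)}
=\frac{2\lambda^2}{1+\lambda+\cdots+\lambda^{\nu-1}-\lambda^\nu}
=\frac{2\mu^{\nu-2}}{-2+\sum_{j=0}^\nu\mu^j}
=\frac{2\delta(a,b,\nu)}{\mu^2+\mu}.
\]

(iii) If $4\mid s$, then
\[
\frac{\rho_Q^\odd(m)}{g(m)}=\frac{2\lambda^2}{1+\lambda c}=\frac2{\mu^2+\mu c}.
\]

Suppose that $d\geq5$. By Theorem \ref{general}, the quotients of $N^*(m)$,
$N(m)$ and $\widetilde N(m)$ by $T(m)$ are $\rho_Q^\odd(m)$, $\rho_Q^\all(m)$ and
$g(m)$, each up to $O(m^{-1/4+\eps})$. The denominators above are bounded away
from zero, because $\rho_Q^\all(m)\geq g(m)\geq1-|\lambda|\geq1/2$. Dividing
gives all three limits, with the stated error.

Suppose that $d=4$. For $(a,b)=(4,0)$ and $(2,2)$ we have $S(m)>0$, and
Proposition \ref{quat} shows that each ratio equals the corresponding quotient of
densities. For $(a,b)=(3,1)$ only part (i) applies. Its constant is $2/5$, so it
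follows from \eqref{threeone}.
\end{proof}

\section{Proof of Corollary \ref{eis}}\label{seceis}

We use standard facts about modular forms of integral weight $\kappa=d/2$ on
congruence subgroups; see \cite{CS}. Theta series of $Q$ with congruence
conditions are such forms. Rational translations of the variable take Eisenstein
series to Eisenstein series and cusp forms to cusp forms, possibly of higher
level. Restricting a $q$-expansion to a residue class of exponents is a linear
combination of these translations. It therefore preserves modularity and commutes
with taking the Eisenstein component.

\begin{proof}[Proof of Corollary \ref{eis}]
Let $H=f_{N^*}-Cf_N$ in case (i) and $H=f_{N^*}-Cf_{\widetilde N}$ in case (iii).
In case (ii), let $H$ be the restriction of $f_{N^*}-Cf_N$ to the exponents
$m\equiv2^\nu\pmod{2^{\nu+1}}$. Section \ref{secmain} shows that $C$ is the
relevant quotient of densities. So for $d\geq6$ the main terms in Theorem
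\ref{general} cancel, and the coefficients of $H$ are $o(m^{\kappa-1})$. For
$d=4$ the coefficients with $m\geq1$ vanish, by Proposition \ref{quat} and
\eqref{threeone}.

Consequently $H(x+iy)=o(y^{-\kappa})$ as $y\to0^+$, for every rational $x$. A
non-zero constant term at the cusp $x$ would force $|H(x+iy)|\gg y^{-\kappa}$.
Every cusp has a rational representative, so $H$ is a cusp form and its
Eisenstein component is zero.
\end{proof}

\end{document}
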